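\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Equilibrium states for generic partially hyperbolic maps]{At most two equilibrium states for generic partially hyperbolic diffeomorphisms of Ma\~n\'e type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an open class of partially hyperbolic diffeomorphisms with one-dimensional center which contains Ma\~n\'e's derived from Anosov example. For a $C^1$-generic map in this class, every H\"older potential whose equilibrium states have positive entropy has at most two ergodic equilibrium states. They are hyperbolic, and if there are two their center exponents have opposite signs. No bound is imposed on the size of the potential. The main step removes the non-hyperbolic equilibrium states of a whole compact family of potentials with one random perturbation.
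\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of ergodic equilibrium states of a partially hyperbolic diffeomorphism when the potential is H\"older continuous but not small. The obstacle to finiteness is the possible presence of equilibrium states with zero center exponent. We show that, generically, they do not occur.

\begin{definition}
Let $M$ be a closed manifold of dimension $d$. We denote by $\PH(M)$ the set of $C^1$ diffeomorphisms $f$ with a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and $\dim E^c=1$.
\end{definition}

The strong foliations are $W^s$ and $W^u$, and $W^s_r(x)$, $W^u_r(x)$ are balls in their leaves. Put $\psi=\log\|Df|_{E^c}\|$ and $\lambda^c(\mu)=\int\psi\,d\mu$. An ergodic measure is \emph{hyperbolic} if $\lambda^c(\mu)\neq0$. Birkhoff sums are written $S_n$.

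\begin{definition}
For $\phi\in C^0(M)$ and an invariant probability $\mu$, let
$$P_\mu(\phi)=h_\mu(f)+\int\phi\,d\mu,\quad P(f,\phi)=\sup_\mu P_\mu(\phi),\quad \beta(f,\phi)=\max_\mu\int\phi\,d\mu .$$
The measure $\mu$ is an equilibrium state if $P_\mu(\phi)=P(f,\phi)$. We call $\phi$ \emph{non-frozen} if $P(f,\phi)>\beta(f,\phi)$.
\end{definition}

For $f\in\PH(M)$ the entropy is upper semicontinuous, so equilibrium states exist \cite{DFPV}. A potential is non-frozen exactly when all its equilibrium states have positive entropy. In one-dimensional dynamics such potentials are called hyperbolic \cite{LRL}. The condition holds if $\sup\phi-\inf\phi<h_{top}(f)$, and Section \ref{s:last} gives examples of arbitrarily large oscillation.

\begin{definition}
Let $\mathcal S$ be the set of $f\in\PH(M)$ such that $W^s$ is minimal and, for some $C,\sigma>0$, every disk $W^u_1(x)$ contains a point $y$ with
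$$S_n\psi(f^ky)\geq\sigma n-C\qquad\text{for all }k,n\geq0.$$
\end{definition}

The second condition is property SH of Pujals and Sambarino \cite{PS}. They proved that $\mathcal S$ is $C^1$-open and consists of transitive maps. It contains Ma\~n\'e's derived from Anosov (DA) example on $\mathbb T^3$ \cite{Mane}, which has periodic points with center exponents of both signs.

\subsection{Background and statement of results}

Let $f$ be a DA diffeomorphism of $\mathbb T^3$ whose linear part has exponents $\lambda_1>\lambda_2>0>\lambda_3$. Ures \cite{Ures} proved that $f$ has a unique measure of maximal entropy, of entropy $\lambda_1+\lambda_2$. Crisostomo and Tahzibi \cite{CT} studied H\"older potentials lifted from the linear part. They obtained uniqueness when the oscillation is less than $\lambda_2$. In general they obtained an alternative: either there are finitely many ergodic equilibrium states, or one of them is non-hyperbolic. They also asked what happens for arbitrary H\"older potentials. Our main result answers this for generic maps of $\mathcal S$, in any dimension, as long as the entropy stays positive.

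\begin{maintheorem}\label{A}
There is a $C^1$-residual set $\mathcal R\subset\mathcal S$ such that, for every $f\in\mathcal R$ and every non-frozen H\"older potential $\phi$:
\begin{itemize}
\item[1)] every ergodic equilibrium state is hyperbolic;
\item[2)] at most one has positive center exponent, and at most one has negative center exponent.
\end{itemize}
In particular $\phi$ has one or two ergodic equilibrium states.
\end{maintheorem}

The set $\mathcal R$ does not depend on $\phi$. This is the delicate point. Along a path of potentials the center exponent may change sign, and one might expect a zero exponent somewhere on the way. Instead the exponent always jumps over zero (Corollary \ref{cor}). The reason is the following gap.

\begin{maintheorem}\label{B}
Let $\mathcal K\subset C^0(M)$ be compact and $\eta>0$. There is a $C^1$-open and dense set $\mathcal O\subset\mathcal S$ such that each $f\in\mathcal O$ has a constant $c>0$ with the following property. If $\phi\in\mathcal K$ satisfies $P(f,\phi)\geq\beta(f,\phi)+\eta$ and $\nu$ is ergodic, then
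$$P_\nu(\phi)\geq P(f,\phi)-c\quad\Longrightarrow\quad|\lambda^c(\nu)|\geq c.$$
\end{maintheorem}

Since generic maps are only $C^1$, we also need a uniqueness statement that does not use Pesin theory. Say that $\mu$ has \emph{dense stable leaves} if $\bigcup_{L\geq0}f^{-L}W^s_r(x)$ is dense in $M$ for $\mu$-almost every $x$ and every $r>0$. This is automatic when $W^s$ is minimal.

\begin{maintheorem}\label{C}
Let $f\in\PH(M)$ and let $\phi$ be H\"older. At most one ergodic equilibrium state has positive center exponent and dense stable leaves.
\end{maintheorem}

The set $\mathcal O$ contains smooth maps. If $f\in\mathcal O$ and $W^u$ is also minimal, Theorems \ref{B} and \ref{C} give the conclusion of Theorem \ref{A} for all the H\"older potentials covered by Theorem \ref{B}.

We do not treat frozen potentials, and our perturbation is small only in the $C^1$ topology.

\begin{question}
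For generic $f\in\mathcal S$, is every H\"older potential non-frozen? Does Theorem \ref{A} hold in the $C^r$ topology, $r>1$?
\end{question}

Climenhaga, Fisher and Thompson \cite{CFT} proved uniqueness for Ma\~n\'e's example under an inequality between the potential and the size of the deformation. Climenhaga and Thompson \cite[Section 10]{CT2} proved it, under a minimality assumption, when the two signs of the center exponent give different pressures. Mongez and Pacifico \cite{MP} assume a gap between the unstable and stable pressures. Such criteria cannot apply at a phase transition, and transitions are abundant away from hyperbolicity \cite{ABR}. For $C^{1+\alpha}$ maps, uniqueness within a homoclinic class and its consequences are developed in \cite{BCS1,BCS2}; Theorem \ref{C} is a $C^1$ counterpart, proved by a gluing argument in the tradition of Bowen \cite{Bowen}.

For measures of maximal entropy with compact center leaves, zero exponents are controlled by the invariance principle \cite{AV,HHTU}. Here there is no hyperbolic base, but we keep its idea of comparing the two directions of time. We add to $f$ an oscillation along the center, with a tiny wavelength and random phases. An equilibrium state which is seen on unstable leaves must have uniformly distributed phases \emph{before} the oscillation acts. One which is seen on stable leaves must have them \emph{after} it acts. A non-hyperbolic equilibrium state is seen on both, and the two requirements are incompatible. A related second-order effect removes zero exponents of volume in \cite{SW,BB}.

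\section{Pressure along unstable leaves}

Fix $f\in\PH(M)$ and an adapted metric \cite{Gou}. The function $\psi$ is computed in a continuous adapted metric for which the splitting is orthogonal.

Choose a narrow cone field $\mathcal C$ around $E^u$, constants $r_0>0$ and $\lambda<1<\Lambda$, and a $C^1$-neighborhood $\mathcal U_0$ of $f$ with the following properties. Each $g\in\mathcal U_0$ satisfies $\Lip(g^{\pm1})\leq e^\Lambda$, and $Dg$ preserves $\mathcal C$ and expands its vectors by $\lambda^{-1}$. Moreover
\begin{equation}\label{sec}
\left.\begin{array}{l}d(x,y)\leq r_0\\ \exp_x^{-1}y\in\mathcal C(x)\end{array}\right\}\Longrightarrow
\left\{\begin{array}{l}\exp_{gx}^{-1}gy\in\mathcal C(gx)\\ d(x,y)\leq\lambda\, d(gx,gy).\end{array}\right.
\end{equation}

A \emph{plaque} is a Borel set $S$ of diameter at most $r_0$ with $\exp_x^{-1}y\in\mathcal C(x)$ for all $x,y\in S$. We write $\vol$ for the Hausdorff measure of dimension $\dim E^u$. A plaque lies in a Lipschitz graph, so its volume is uniformly bounded and the area formula applies to it. By \eqref{sec}, any Borel subset of $g(S)$ of diameter at most $r_0$ is a plaque.

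Let $r_1=r_0/10$. For $g\in\mathcal U_0$ the disk $W(x)=W^u_{r_1}(x)$ of $g$ is a plaque. For a Lipschitz function $\Phi$ put
$$I_n(g,\Phi)=\sup_x\int_{W(x)}e^{S_n\Phi}\,|\det Dg^n|_{E^u_g}|\,d\vol,\qquad P^u(g,\Phi)=\limsup_n\frac1n\log I_n(g,\Phi).$$
This is the unstable pressure (compare \cite{HWZ}). It is invariant under $C^1$ conjugacy. Let $V_n$ be the largest oscillation of $S_n\Phi\circ g^{-n}$ on a disk $W(x)$. Then
\begin{equation}\label{dist}
V_n\leq\sum_{k\geq1}\min\{2\|\Phi\|_\infty,\ 2r_1\lambda^k\Lip\Phi\}.
\end{equation}

\begin{lemma}\label{sub}
There is $C$ such that $P^u(g,\Phi)\leq\frac1n\log\big(Ce^{2V_n}I_n(g,\Phi)\big)$ for all $n$. The map $g\mapsto P^u(g,\Phi)$ is upper semicontinuous in the $C^1$ topology.
\end{lemma}

\begin{proof}
Take a maximal $r_1$-separated set $\{y_i\}$ in $g^nW(x)$, for the leaf metric. The disks $W^u_{r_1/2}(y_i)$ are disjoint and lie in $g^nW^u_{2r_1}(x)$. Hence $\sum_ie^{S_n\Phi(g^{-n}y_i)}\leq Ce^{V_n}I_n$. The disks $W(y_i)$ cover $g^nW(x)$, so $I_{n+k}\leq Ce^{2V_n}I_nI_k$. This proves the inequality. By \eqref{dist}, $V_n$ has a bound $V$ independent of $n$ and $g$. Thus $P^u=\inf_n\frac1n\log(Ce^{2V}I_n)$. Each $I_n$ is continuous in $g$, because local unstable leaves are.
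\end{proof}

\begin{lemma}\label{var}
If $\nu$ is ergodic for $g\in\mathcal U_0$, then
$$P_\nu(\Phi)\leq P^u(g,\Phi)+d\max\{\lambda^c(\nu),0\}.$$
\end{lemma}

\begin{proof}
Let $\lambda_+=\max\{\lambda^c(\nu),0\}$ and $\gamma>0$. By Katok's entropy formula \cite{Katok} and Birkhoff's theorem, there is $0<r<r_1/2$ with the following property. For large $n$ there is an $(n,r)$-separated set $E$, with $\#E\geq e^{n(h_\nu-\gamma)}$, on which
$$S_n\Phi\geq n\Big(\int\Phi\,d\nu-\gamma\Big),\qquad S_k\psi\leq k(\lambda_++\gamma)+C\quad(k\geq0).$$
After discarding all but a proportion $C^{-1}e^{-dn(\lambda_++3\gamma)}$ of $E$, we may assume that it lies in a ball $B(z,e^{-n(\lambda_++3\gamma)})$.

Take a locally invariant family of disks tangent to $E^s\oplus E^c$ at their centers \cite[Theorem 5.5]{HPS}. The disk of $x\in E$ meets $W(z)$ at a point $y$. By induction on $k\leq n$,
$$d(g^kx,g^ky)\leq Ce^{k(\lambda_++2\gamma)}d(x,y)\leq Ce^{-\gamma n}.$$
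So the points $y$ are $(n,r/2)$-separated, and the disks $W^u_{r/5}(g^ny)\subset g^nW(z)$ are disjoint. Each contributes at least $C^{-1}e^{S_n\Phi(x)}$ to the integral over $W(z)$. Let $n\to\infty$ and then $\gamma\to0$.
\end{proof}

We call $(x,n)$ a \emph{$\chi$-string} if $S_k\psi(f^{n-k}x)\geq\chi k$ for $1\leq k\leq n$. We use two standard facts about strings.

\begin{lemma}\label{str}
Let $\chi>0$ be small.
\begin{itemize}
\item[a)] For each $r>0$ there is $\delta>0$ such that every sequence of $\chi$-strings $(x_i,n_i)$ with $d(f^{n_i}x_i,x_{i+1})\leq\delta$ is $r$-shadowed by an orbit. If the sequence is periodic, so is the orbit.
\item[b)] There are $r_\chi,C>0$ such that, if $(x,n)$ is a $\chi$-string and $d(f^kx,f^ky)\leq r_\chi$ for $0\leq k\leq n$, then $d(f^kx,f^ky)\leq Ce^{-\chi\min(k,n-k)/2}$. In particular $|S_n\phi(x)-S_n\phi(y)|\leq C(\phi,\chi)$ for H\"older $\phi$.
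\end{itemize}
\end{lemma}

\begin{proof}
Item a) is the shadowing lemma of Liao and Gan \cite{Gan}, for the splitting $E^s\oplus(E^c\oplus E^u)$. For b), let $z$ be the intersection of $W^s_{loc}(y)$ with the locally invariant center-unstable disk of $x$. The distance $d(f^kz,f^ky)$ decreases exponentially in $k$. By the string condition, $d(f^kz,f^kx)$ decreases exponentially in $n-k$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We deduce Theorem \ref{A} from Theorems \ref{B} and \ref{C}, which are proved in the next two sections.

Let $\mathcal O_n$ be given by Theorem \ref{B} for $\eta=1/n$ and $\mathcal K_n=\{\phi:\|\phi\|_{C^{1/n}}\leq n\}$. By Bonatti and Crovisier \cite{BC}, for a $C^1$-generic transitive map all periodic orbits are hyperbolic and the homoclinic class of each of them is $M$. Let $\mathcal R$ consist of the maps in $\bigcap_n\mathcal O_n$ with this property.

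Let $f\in\mathcal R$ and let $\phi$ be H\"older and non-frozen. For large $n$ we have $\phi\in\mathcal K_n$ and $P(f,\phi)\geq\beta(f,\phi)+1/n$. This gives item 1). Since $W^s$ is minimal, Theorem \ref{C} shows that at most one ergodic equilibrium state has positive exponent.

For negative exponents we apply Theorem \ref{C} to $F=f^{-1}$. We must check that an ergodic measure $\mu$ with positive center exponent for $F$ has dense stable leaves for $F$. In the rest of this proof all notions refer to $F$.

For small $\chi>0$ the set
$$H=\{x:\ S_k\psi(F^{-k}x)\geq\chi k\text{ for all }k\geq1\}$$
has positive measure, by the maximal ergodic theorem. For almost every $x\in H$ there are $\chi$-strings $(F^{-n}x,n)$ with $F^{-n}x$ arbitrarily close to $x$. By Lemma \ref{str} a), there are periodic points $p$ arbitrarily close to $x$ with $S_k\psi(F^{-k}p)\geq\chi k/2$ for all $k\geq1$. Their unstable manifolds are tangent to $E^c\oplus E^u$ and have uniform size. So, given $r>0$, one of them meets $W^s_r(x)$ transversally. By the inclination lemma, the backward iterates of $W^s_r(x)$ accumulate on the stable manifold of the orbit of $p$, which is dense. Almost every point has a backward iterate of this kind in $H$, so $\mu$ has dense stable leaves. \qed

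\section{Proof of Theorem \ref{B}}

The proof compares two estimates. A $C^0$-small perturbation cannot lower the pressure by much. On the other hand, a suitable $C^0$-small perturbation lowers the pressure of all non-hyperbolic measures by a definite amount.

\subsection{The pressure persists}
The approximation by hyperbolic measures in the next proof is known under other hypotheses \cite{DGS,YZ}.

\begin{proposition}\label{low}
Let $f\in\mathcal S$, $\phi\in C^0(M)$ and $\gamma>0$. Every $g\in\mathcal U_0$ that is sufficiently $C^0$-close to $f$ satisfies
$$P(g,\phi)\geq P(f,\phi)-\gamma,\qquad\beta(g,\phi)\geq\beta(f,\phi)-\gamma.$$
\end{proposition}

\begin{proof}
We first show that $P(f,\phi)$ is the supremum of $P_\mu(\phi)$ over hyperbolic ergodic measures. Let $\mu$ be ergodic with $\lambda^c(\mu)=0$, and let $0<\chi<\sigma/11$ be small. Choose $r$ so small that $\phi$ and $\psi$ vary by less than $\chi/2$ on sets of diameter $r$. Decreasing $r$, for all large $n$ there is an $(n,r)$-separated set $E$ with $\#E\geq e^{n(h_\mu-\chi)}$ on which
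$$S_n\phi\geq n\Big(\int\phi\,d\mu-\chi\Big),\qquad|S_k\psi|\leq\chi n\quad(k\leq n).$$
Take $\delta$ from Lemma \ref{str} a) for the accuracy $r/10$. Cover $M$ by sets $B_1,\dots,B_N$ of diameter $\delta/2$ with non-empty interior. By minimality there is $L$ such that every $f^{-L}W^s_{r/10}(x)$ meets every $B_i$.

Given $x\in E$ and $i$, choose $y\in W^s_{r/10}(x)$ with $f^{-L}y\in B_i$. By property SH choose $z\in W^u_{r/10}(f^ny)$ with $S_k\psi(z)\geq\sigma k-C$ for all $k$, where $C$ depends on $r$. Put $x'=f^{-n-L}z$. For large $n$ this point is $\delta/2$-close to $B_i$. After $L$ steps its orbit follows that of $x$ within $r/5$ for $n$ steps.

Let $m=\lceil10\chi n/\sigma\rceil$. The function $t\mapsto S_t\psi(x')-\chi t$ is at most $2\chi n+C$ for $t\leq L+n$, and at least $6\chi n-C$ for $t=L+n+m$. So its maximum on $[0,L+n+m]$ is attained at some $t>L+n$, and $(x',t)$ is a $\chi$-string. For each $i$, at least $\#E/(N(m+1))$ of these strings have the same length and end in the same set $B_{i'}$. Keep only those.

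Concatenate the strings in all possible ways along the sequence $i,i',i'',\dots$, and shadow them. Let $X$ be the closure of the resulting forward orbits. Different choices give $r/3$-separated orbits. Hence $P(f|_X,\phi)\geq P_\mu(\phi)-C'\chi$ for large $n$, with $C'$ independent of $\chi$. Every invariant measure on $X$ has center exponent at least $\chi/2$. The variational principle gives our first claim.

A hyperbolic ergodic measure whose stable and unstable bundles are dominated is approximated in pressure by a hyperbolic set \cite{Katok,Gelfert}. So there is a hyperbolic set $X$ with $P(f|_X,\phi)\geq P(f,\phi)-\gamma/2$.

Given $r'>0$, every orbit in $X$ is $r'$-shadowed by an orbit of $g$ if $g$ is $C^0$-close to $f$. Indeed, in charts along the orbit we must solve $v_{n+1}=A_nv_n+e_n(v_n)$. Here $(A_n)$ is uniformly hyperbolic, and $e_n$ is continuous with $|e_n(v)|\leq Cd_{C^0}(f,g)+o(|v|)$. The Green operator of $(A_n)$ turns this into a fixed point problem on the ball $\{\sup|v_n|\leq r'\}$, which is solved by the Schauder--Tychonoff theorem. Shadowing separated sets of $X$ gives the first inequality. The second follows by applying the first to $t\phi$ with $t$ large, since $h_{top}\leq d\Lambda$ on $\mathcal U_0$.
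\end{proof}

\subsection{A random oscillation along the center}
The next proposition is the heart of the paper. It does not require $f\in\mathcal S$. The essential point is that $c$ is chosen before $\gamma$.

\begin{proposition}\label{key}
Let $f\in\PH(M)$ be $C^\infty$, let $\mathcal U\subset\mathcal U_0$ be a $C^1$-neighborhood of $f$, and let $R,\eta>0$. There is $c>0$ with the following property. For every finite set $\mathcal F$ of Lipschitz functions bounded by $R$ and every $\gamma>0$, there are $g\in\mathcal U$ with $d_{C^0}(f,g)<\gamma$ and a Lipschitz function $\zeta$ such that, for all $\phi\in\mathcal F$:
\begin{itemize}
\item[i)] $P^u(g,\phi)\leq P(f,\phi)+\gamma$;
\item[ii)] if $P(f,\phi)\geq\beta(f,\phi)+\eta$, then
$$P^u(g,\phi+\zeta)\leq P(f,\phi)-c,\qquad P^u(g^{-1},\phi-\zeta)\leq P(f,\phi)-c.$$
\end{itemize}
\end{proposition}

Cover $M$ by small open sets $U_1,\dots,U_s$. On $U_k$ choose a unit vector field $e_k$ spanning $E^c$. Choose smooth functions $b_k,\ell_k$ on $M$ with
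$$\operatorname{supp}b_k\subset U_k,\qquad\sum_kb_k^2=1,\qquad d\ell_k(e_k)\geq2\ \text{ on }U_k.$$
Let $X$ be a smooth line field making an angle at most $\tau$ with $E^c$. Let $X_k$ be the unit field spanning $X$ on $U_k$ that is close to $e_k$.

The parameters are chosen in this order: a small $\eps\in(0,1)$, a large integer $K$, then $\gamma$ (which we may decrease), then $\tau$, and finally the wavelength $\rho\to0$. We write $C_0$ for constants depending only on $f,\mathcal U,R,\eta$ and the $b_k,\ell_k$. The numbers $\eps$ and $K$ depend only on the same data. Constants $C$ and terms $o(1)$, $O(\cdot)$ in $\rho$ may depend on all the parameters except $\rho$, unless we say otherwise. Put
$$m=\Big\lfloor\frac{\log(1/\rho)}{4\Lambda}\Big\rfloor,\qquad T=Km,\qquad T'=T-m.$$

Let $\{o_i\}$ be a maximal $\sqrt\rho$-separated subset of $M$. Take smooth functions $a_i$ with values in $[0,1]$, equal to $1$ on $B(o_i,2\sqrt\rho)$ and supported in $B(o_i,3\sqrt\rho)$, with $\|D^la_i\|\leq C_0\rho^{-l/2}$ for $l=1,2$. Let $\omega=(\omega_{k,i})$ be independent and uniform on $[0,2\pi]$. Define
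$$\Theta_k=\frac{\ell_k}\rho+\sum_ia_i\,\omega_{k,i},\qquad V=\rho\sum_kb_k\sin\Theta_k\,X_k,\qquad w=\sum_kb_k\cos\Theta_k.$$
Let $h$ be the time-$\eps$ map of $V$, and set
$$g=h\circ f,\qquad\xi=w+w\circ f.$$
Then $|\xi|\leq2s$ and $\Lip\xi\leq C_0/\rho$. In charts,
\begin{equation}\label{DV}
DV=\sum_kb_k\cos\Theta_k\;X_k\otimes d\ell_k+O(\sqrt\rho).
\end{equation}
Hence $d_{C^0}(h,\mathrm{id})\leq C_0\rho$ and $d_{C^1}(h,\mathrm{id})\leq C_0\eps$. For small $\eps$ we have $g\in\mathcal U$ for every $\omega$.

We need two properties of $h$. The first describes the phases. Integrating $d\Theta_k(V)$ along the flow gives
$$\Big|\Theta_k(hy)-\Theta_k(y)-\eps\sum_lb_l(y)\,d\ell_k(e_l(y))\sin\Theta_l(y)\Big|\leq C_0(\eps^2+\tau)+o(1).$$
So, for small $\eps$ and $\tau$,
\begin{equation}\label{Y}
\big|w(y)+w(hy)-Y(y,\Theta(y))\big|\leq\eps/8,
\end{equation}
where, for $\theta\in(\mathbb R/2\pi\mathbb Z)^s$,
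$$Y(y,\theta)=2\sum_kb_k(y)\cos\theta_k-\eps\sum_{k,l}b_k(y)b_l(y)\,d\ell_k(e_l(y))\sin\theta_k\sin\theta_l.$$
The function $Y$ is continuous, bounded by $C_0$ and independent of $\rho$. If $\theta$ is uniformly distributed, then
\begin{equation}\label{mean}
\E\,Y(y,\theta)=-\frac\eps2\sum_kb_k(y)^2\,d\ell_k(e_k(y))\leq-\eps\qquad\text{for every }y.
\end{equation}

The second property replaces $h$, at a single point, by a map without oscillation. Let $h_{\theta,\omega}(y)$ be the position at time $\eps$ of the trajectory of $y$ for the field obtained from $V$ by replacing $\Theta_k$ with $\Theta_k-\Theta_k(y)+\theta_k$. Thus $h(y)=h_{\Theta(y),\omega}(y)$.

\begin{lemma}\label{avg}
As $\rho\to0$, $h_{\theta,\omega}\to\mathrm{id}$ in the $C^1$ topology, uniformly in $(\theta,\omega)$. For each fixed $y$, the pair $(h(y),\Theta(y)\bmod2\pi)$ has the same law as $(h_{\theta,\omega}(y),\theta)$, where $\theta$ is uniform and independent of $\omega$.
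\end{lemma}

\begin{proof}
In a chart write the trajectory as $y+\rho z(t)$. Then $z(0)=0$ and
$$z'=\sum_k(b_kX_k)(y+\rho z)\,\sin\big(\theta_k+\Theta_k(y+\rho z)-\Theta_k(y)\big).$$
Both $D\Theta_k$ and $D^2\Theta_k$ are $O(1/\rho)$. So the right side has derivatives $O(1)$ in $z$ and in $y$. Hence $D_yz=O(1)$, which proves the first statement.

For the second, choose $i$ with $d(y,o_i)\leq\sqrt\rho$. On $B(y,\sqrt\rho)$ the variable $\omega_{k,i}$ enters $\Theta_k$ as an additive constant. Therefore $\Theta(y)\bmod2\pi$ is uniform and independent of the increments $\Theta-\Theta(y)$ on this ball. The point $h_{\theta,\omega}(y)$ depends on $\omega$ only through these increments.
\end{proof}

\subsection{Counting pseudo-orbits}
Fix $\phi\in\mathcal F$, and write $P=P(f,\phi)$ and $\beta=\beta(f,\phi)$. Put
$$j=\log|\det Df|_{E^u}|,\qquad\hat\phi=\phi+j.$$
Choose $r\leq r_0/2$ so that $\phi$ and $j$ vary by at most $\gamma$, and $Y(f(\cdot),\theta)$ by at most $\eps/8$, between points at distance at most $r$.

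There are $\delta>0$, $C$, and finite sets $\mathcal W_n$ of sequences $\mathbf a=(\mathbf a_0,\dots,\mathbf a_n)$ in $M$, called \emph{codes}, with the following properties. Every $\delta$-pseudo-orbit $(x_0,\dots,x_n)$ of $f$ is $r$-close to a code, and
\begin{equation}\label{code}
\sum_{\mathbf a\in\mathcal W_n}e^{\sum_{k<n}\phi(\mathbf a_k)}\leq Ce^{n(P+\gamma)},\qquad\sum_{k<n}\phi(x_k)\leq n(\beta+\gamma)+C.
\end{equation}
To see this, fix $N$ so large that $S_N\phi\leq N(\beta+\gamma/2)$ and that a maximal $(N,r/2)$-separated set $E$ satisfies $\sum_Ee^{S_N\phi}\leq e^{N(P+\gamma)}$. Take as codes the concatenations of orbit segments of length $N$ starting in $E$. Then take $\delta$ small.

Let $\pi_x$ be the projection onto $E^u(x)$ along $E^s(x)\oplus E^c(x)$, for the splitting of $f$. Call $G\in\mathcal U_0$ \emph{admissible} if $d_{C^0}(G,f)\leq\delta$ and
$$\Big|\log\frac{|\det(\pi_{Gx}DG|_\Pi)|}{|\det(\pi_x|_\Pi)|}-j(x)\Big|\leq\gamma$$
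for every plane $\Pi\subset\mathcal C(x)$ of dimension $\dim E^u$. By Lemma \ref{avg}, the maps $h_{\theta,\omega}\circ f$ are admissible for small $\rho$. So is $g$, if $\tau$ is small. Indeed, by \eqref{DV} the image of $Dh-\mathrm{Id}$ lies in $X$ up to $o(1)$, and $\|\pi|_X\|\leq C_0\tau$.

Consider orbits $x_{k+1}=G_kx_k$ of a sequence of admissible maps. The Jacobian of $x_0\mapsto x_n$ on a plaque equals $\exp\sum_{k<n}j(x_k)$ up to a factor $Ce^{\gamma n}$. For a plaque $S$ and any sequence $\mathbf a$, let $S(\mathbf a)$ be the set of $x_0\in S$ with $d(x_k,\mathbf a_k)\leq r$ for $k\leq n$. Its image $S^n(\mathbf a)$ at time $n$ is a plaque, by \eqref{sec}. Thus, for Borel $F\geq0$,
\begin{equation}\label{one}
\int_{S(\mathbf a)}e^{\sum_{k<n}\hat\phi(x_k)}F(x_n)\,d\vol\leq Ce^{\sum_{k<n}\phi(\mathbf a_k)+3\gamma n}\int_{S^n(\mathbf a)}F\,d\vol.
\end{equation}
Summing over codes with $F=1$ gives
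\begin{equation}\label{all}
\int_Se^{\sum_{k<n}\hat\phi(x_k)}\,d\vol\leq Ce^{n(P+4\gamma)}.
\end{equation}
In particular $P^u(g,\phi)\leq P+5\gamma$. After renaming $\gamma$, this is item i).

\subsection{Atypical phases are rare on every unstable leaf}
From now on assume $P\geq\beta+\eta$. Birkhoff sums refer to $g$. Let
$$\mathcal A=\{S_T\xi\geq-\eps T/4\},\qquad\mathcal A'=\{S_T\xi\geq-\eps T/4-1\}.$$

\begin{lemma}\label{rare}
With probability tending to $1$ as $\rho\to0$, every unstable disk $W(x)$ of $g$ satisfies
$$\int_{W(x)\cap\mathcal A}e^{S_T\hat\phi}\,d\vol\leq Ce^{T(P+2\gamma)-\eta m/4}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: finitely many disks suffice.} Let $n_0=K_1T$, and let $Q\subset M$ be an $e^{-K_2T}$-dense set with $\#Q\leq e^{K_3T}$. For $p\in Q$ let $\Gamma_p$ be the image under $\exp_p$ of the ball of radius $r_0/2$ in the space $E^u(p)$ of $f$. Define the random plaque
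$$D_p=g^{n_0}\{x\in\Gamma_p:\ d(g^kx,g^kp)\leq r_0/2\text{ for }0\leq k\leq n_0\}.$$
We can choose $K_1,K_2,K_3$, depending only on $f$ and $\mathcal U_0$, so that the following holds. For every $x$ there is $p\in Q$ such that $W(x)$ and a subset of $D_p$ are Lipschitz graphs over the same domain, in the chart at $x$, at distance at most $e^{-3\Lambda T}$.

Indeed, take $p$ closest to $g^{-n_0}x$, and work in charts along the orbit of $x$. By domination, the graph transform uniformly contracts the graphs through the origin, for the norm $\sup|\varsigma(v)|/|v|$ \cite{HPS}. This determines $K_1$. The disk $\Gamma_p$ is $C_0e^{-K_2T}$-close to such a graph, and each step multiplies this distance by at most $C_0$. This determines $K_2$, and then $K_3$.

If $K\geq8$, then $\Lip\xi\leq Ce^{\Lambda T/2}$. So, between corresponding points of the two graphs, $S_T\xi$ changes by at most $1$ and $S_T\hat\phi$ by at most $2\gamma T$. It is therefore enough to show that, with high probability,
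\begin{equation}\label{Z}
Z_p:=\int_{D_p\cap\mathcal A'}e^{S_T\hat\phi}\,d\vol\leq Be^{\eta m/4}\quad\text{for all }p\in Q,\qquad B:=e^{TP-\eta m/2}.
\end{equation}
We prove that for each fixed $q$, and small $\rho$,
\begin{equation}\label{mom}
\E Z_p^q\leq B^q.
\end{equation}
By Markov's inequality, \eqref{Z} then fails with probability at most $e^{K_3Km-q\eta m/4}$. This tends to $0$ if $q>4K_3K/\eta$.

\smallskip
\emph{Step 2: reading the variables along orbits.} Changing variables, $Z_p=\int_{\Gamma_p}u(x,\omega)\,d\vol(x)$ with $u\geq0$. To compute $u(x,\omega)$ we follow the orbits of $p$ and $x$ for $n_0+T$ steps. When $h$ is applied at a point $y$, we read the variables $\omega_{k,i}$ with $d(o_i,y)\leq4\sqrt\rho$. No other variables are needed.

Do this for $p$ and for $t<q$ given points of $\Gamma_p$. Let $\mathcal N$ be the set of points $y$ that were met, so $\#\mathcal N\leq q(n_0+T)$. Given the values read, the remaining variables are still independent and uniform. We will show that
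\begin{equation}\label{cond}
\E(Z_p\mid\text{values read})\leq B.
\end{equation}
Multiply \eqref{cond} by $u(x_1,\omega)\cdots u(x_t,\omega)$, where $x_1,\dots,x_t$ are the given points. Taking expectations and integrating in these points gives $\E Z_p^{t+1}\leq B\,\E Z_p^t$. This implies \eqref{mom}.

For $z\in D_p$ put $z_n=g^nz$ and $y_n=f(z_n)$, for $-n_0\leq n<T$. Call $z$ \emph{fresh} if, for each $0\leq n<T'$, the point $y_n$ is at distance greater than $8\sqrt\rho$ from $\mathcal N$ and from all $y_k$ with $-n_0\leq k<n$.

\smallskip
\emph{Step 3: points that are not fresh.} This estimate holds for every $\omega$. Fix $0\leq n<T'$. Fix also a target, which is either a point of $\mathcal N$ or an index $k<n$. For a code $\mathbf a\in\mathcal W_n$, let $S'$ be the set of points $z_n$ such that $z\in D_p(\mathbf a)$ and $y_n$ is $8\sqrt\rho$-close to the target.

We claim that $S'$ has diameter at most $C\sqrt\rho$. This is clear if the target is a point. If it is an index $k$, take $z_n,z_n'\in S'$. The two orbits stay $r_0$-close from time $-n_0$ to time $n$, and start on $\Gamma_p$. So \eqref{sec} gives
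$$d(z_n,z_n')\leq C\sqrt\rho+d(z_k,z'_k)\leq C\sqrt\rho+\lambda\,d(z_n,z_n'),$$
which proves the claim.

The next $m$ images of $S'$ thus have diameter at most $C\sqrt\rho\,e^{\Lambda m}\leq r$. During these $m$ steps we may apply \eqref{one} with $\mathbf a$ replaced by the orbit of a single point of $S'$, and bound its Birkhoff sum by \eqref{code}. For the remaining steps we use \eqref{all}. We get
$$\int_{S'}e^{S_{T-n}\hat\phi}\,d\vol\leq Ce^{m(\beta+4\gamma)}e^{(T-n-m)(P+4\gamma)}.$$
Now apply \eqref{one} to the first $n$ steps, and sum over codes, times and targets. Since $\beta\leq P-\eta$, the points that are not fresh contribute to $Z_p$ at most
\begin{equation}\label{old}
CT^2e^{T(P+4\gamma)-\eta m}.
\end{equation}

\smallskip
\emph{Step 4: fresh points.} We have $S_T\xi(z)=\sum_{n<T}(w(y_n)+w(hy_n))+O(1)$. By \eqref{Y}, if $K$ is large, every $z\in\mathcal A'$ satisfies
\begin{equation}\label{event}
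\sum_{0\leq n<T'}Y(y_n,\Theta(y_n))\geq-\eps T/2.
\end{equation}
Let $(\theta^n,\omega^n)_{n\geq0}$ be independent copies of the pair in Lemma \ref{avg}. Starting from $v_0=z$, put $v_{n+1}=h_{\theta^n,\omega^n}(fv_n)$, and define the non-random function
$$F(z)=\E\Big(e^{\sum_{n<T'}\hat\phi(v_n)}\;\mathbf 1\Big\{\sum_{n<T'}Y(fv_n,\theta^n)\geq-\eps T/2\Big\}\Big).$$

Fix $x\in\Gamma_p$, and read the variables along its first $n_0$ steps. This determines $z=g^{n_0}x$, the Jacobian of $g^{n_0}|_{\Gamma_p}$ at $x$, and whether $z\in D_p$. From then on, as long as the freshness condition holds, each step uses only variables that have not yet been read. By Lemma \ref{avg}, such a step has the same law as a step of $(v_n)$.

Bound $\hat\phi$ by its supremum during the last $m$ steps, and integrate in $x$. The conditional expectation of the contribution of fresh points to $Z_p$ is then at most
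$$e^{C_0m}\;\E\Big(\int_{D_p}F\,d\vol\;\Big|\;\text{values read}\Big)\leq e^{C_0m}\sup_S\int_SF\,d\vol,$$
where $S$ ranges over all plaques.

To bound the last integral, exchange it with the expectation defining $F$. For fixed $(\theta^n,\omega^n)_n$, the maps $h_{\theta^n,\omega^n}\circ f$ are admissible and do not depend on $z$. So we may split $S$ according to codes $\mathbf a\in\mathcal W_{T'}$ and use \eqref{one}. On $S(\mathbf a)$, the event in the definition of $F$ implies
$$\sum_{n<T'}Y(f\mathbf a_n,\theta^n)\geq-5\eps T/8.$$
This condition involves only $\mathbf a$ and the $\theta^n$. Its summands are independent and bounded by $C_0$. By \eqref{mean} their sum has mean at most $-\eps T'\leq-7\eps T/8$. By Hoeffding's inequality the condition has probability at most $e^{-\eps^2T/C_0}$. Summing over codes and using $|P|\leq C_0$, the fresh points contribute at most
\begin{equation}\label{new}
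Ce^{T(P+4\gamma)}\,e^{C_0m-\eps^2Km/C_0}.
\end{equation}

Choose $K$ so that the last factor is at most $e^{-\eta m}$. Then choose $\gamma\leq\eta/(16K)$. For small $\rho$, the sum of \eqref{old} and \eqref{new} is at most $B$. This proves \eqref{cond}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Put
$$\kappa=\frac{\eta}{4K(2s+1)},\qquad\zeta=\kappa\xi,\qquad c=\frac{\kappa\eps}8.$$
Off $\mathcal A$ use \eqref{all} and $S_T\zeta<-\kappa\eps T/4$. On $\mathcal A$ use Lemma \ref{rare} and $S_T\zeta\leq2s\kappa T$. Since $g$ is admissible,
$$I_T(g,\phi+\zeta)\leq Ce^{T(P+5\gamma)}\big(e^{-\kappa\eps T/4}+e^{2s\kappa T-\eta m/4}\big)\leq Ce^{T(P+5\gamma-\kappa\eps/4)}.$$
By \eqref{dist} and $\Lip\xi\leq C_0/\rho$, the potential $\phi+\zeta$ has $V_T\leq C+\kappa C_0m$. If $K$ is large, then $2V_T\leq C+\kappa\eps T/16$. Lemma \ref{sub} now gives $P^u(g,\phi+\zeta)\leq P-c$, for small $\gamma$ and $\rho$.

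For the second inequality, $f$ conjugates $g^{-1}$ to $h^{-1}\circ f^{-1}$. It transforms the potential $\phi-\zeta$ into
$$\phi\circ f^{-1}+\kappa\big((-w)+(-w)\circ f^{-1}\big).$$
Replacing each $\Theta_k$ by $\Theta_k+\pi$ changes $h$ into $h^{-1}$ and $w$ into $-w$. So this is the situation just treated, for the map $f^{-1}$ and the potential $\phi\circ f^{-1}$, which has the same $P$ and $\beta$. We choose $\eps$ and $K$ to work for both $f$ and $f^{-1}$.

Only finitely many events are involved, and their probabilities tend to $1$. Hence some $\omega$ works for both directions and for all $\phi\in\mathcal F$.
\end{proof}

\subsection{Conclusion}
Let $\mathcal O$ be the set of maps having a neighborhood on which the conclusion of Theorem \ref{B} holds with a single constant. It is open, and we show that it is dense.

Take a smooth $f\in\mathcal S$ and a neighborhood $\mathcal U\subset\mathcal U_0\cap\mathcal S$ of $f$. Let $R=1+\sup_{\mathcal K}\|\phi\|_\infty$, and let $c$ be given by Proposition \ref{key} for $R$ and $\eta/2$. Put $\gamma=\min\{c,\eta,1\}/20$. Choose a finite set $\mathcal F$ of Lipschitz functions, bounded by $R$, such that each element of $\mathcal K$ is $\gamma$-close to one of them.

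Proposition \ref{key} provides $g\in\mathcal U$ arbitrarily $C^0$-close to $f$, and a function $\zeta$. By Proposition \ref{low} and Lemma \ref{sub}, every $g'$ in a $C^1$-neighborhood of $g$ satisfies, for all $\phi\in\mathcal F$,
$$P(g',\phi)\geq P(f,\phi)-\gamma,\qquad\beta(g',\phi)\geq\beta(f,\phi)-\gamma,$$
together with i) and ii) up to an additional error $\gamma$.

Suppose that $\phi_0\in\mathcal K$ satisfies $P(g',\phi_0)\geq\beta(g',\phi_0)+\eta$. Suppose that some ergodic measure $\nu$ of $g'$ has
$$P_\nu(\phi_0)\geq P(g',\phi_0)-\gamma,\qquad|\lambda^c(\nu)|\leq\gamma/d.$$
Let $\phi\in\mathcal F$ be $\gamma$-close to $\phi_0$. By Lemma \ref{var} and i),
$$P(g',\phi)-3\gamma\leq P_\nu(\phi)\leq P(f,\phi)+3\gamma.$$
Hence
$$P(f,\phi)\geq P(g',\phi)-6\gamma\geq\beta(g',\phi)+\eta-8\gamma\geq\beta(f,\phi)+\eta/2,$$
and ii) applies to $\phi$. Using Lemma \ref{var} for $g'$ and for its inverse, we get
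$$P_\nu(\phi)\pm\int\zeta\,d\nu\leq P(f,\phi)-c+2\gamma$$
for both signs. Thus $P_\nu(\phi)\leq P(f,\phi)-c+2\gamma$. But $P_\nu(\phi)\geq P(f,\phi)-4\gamma$ and $6\gamma<c$, a contradiction. So $g\in\mathcal O$, with constant $\gamma/d$. \qed

\section{Proof of Theorem \ref{C}}

Suppose that $\mu_1\neq\mu_2$ are ergodic equilibrium states with positive center exponent and dense stable leaves. Write $P=P(f,\phi)$. We will alternate between typical segments of the two measures, and obtain a pressure larger than $P$.

Choose a continuous $v$ with $\int v\,d\mu_1=2$ and $\int v\,d\mu_2=-2$. Choose a small $\chi>0$ so that
$$H=\{x:\ S_k\psi(f^{-k}x)\geq\chi k\text{ for all }k\geq1\}$$
has positive measure for both. Take $r\leq r_\chi/2$ such that $v$ varies by at most $1/4$, and $\psi$ by at most $\chi/4$, on sets of diameter $r$. Let $\delta$ be given by Lemma \ref{str} a) for $\chi/4$ and the accuracy $r/10$.

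Pick a point $a_i$ in the support of $\mu_i|_H$. There are sets $A_i\subset H\cap B(a_i,\delta/3)$ with $\mu_i(A_i)>0$, and integers $N,L_1,L_2$, such that for $x\in A_i$:
\begin{itemize}
\item[a)] for $k\geq N$, both $\frac1kS_kv(x)$ and $\frac1kS_kv(f^{-k}x)$ are within $1/2$ of $\int v\,d\mu_i$;
\item[b)] $f^{-L_i}W^s_{r/10}(x)$ meets $B(a_{3-i},\delta/3)$.
\end{itemize}
Let $E^i_n$ be a maximal subset of $A_i\cap f^{-n}A_i$ that is $r$-separated over the times $0,\dots,n$. Put
$$z^i_n=\sum_{x\in E_n^i}e^{S_n\phi(x)-nP}.$$
Note that $(x,n)$ is a $\chi$-string whenever $f^nx\in A_i$.

\begin{lemma}\label{window}
For $i=1,2$, \ $\displaystyle\sup_{l\geq K}\sum_{l\leq n<l+K}z_n^i\to\infty$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\mu_A$ be the normalized restriction of $\mu$ to $A$, let $\tau_k$ be the $k$-th return time to $A$, and let $t=1/\mu(A)$. Fix an integer $J$, and for $K\leq k\leq2K$ put
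$$p_k(n)=\exp(-J|n-kt|/K).$$
By the ergodic theorem in $L^1$, we have $\int-\log p_k(\tau_k)\,d\mu_A\leq1$ for large $K$. We claim that
\begin{equation}\label{gibbs}
\sum_{n\geq K}z_np_k(n)\geq e^{-C},
\end{equation}
with $C$ independent of $J$, $K$ and $k$.

We may assume that the sum is finite. To $y\in A$ assign $n=\tau_k(y)$ and a point $x\in E_n$ whose orbit is $r$-close to that of $y$ up to time $n$. This defines a countable partition $\mathcal P$ of $A$. Two points with the same bi-infinite itinerary under $f^{\tau_k}$ have orbits that stay $2r$-close. They coincide, by Lemma \ref{str} b). So $\mathcal P$ is a generator, and Abramov's formula gives $H_{\mu_A}(\mathcal P)\geq kt\,h_\mu$.

Lemma \ref{str} b) also gives $|S_n\phi(x)-S_n\phi(y)|\leq C$. By Jensen's inequality and Kac's formula,
\begin{align*}
\log\sum_{n\geq K}z_np_k(n)&\geq H_{\mu_A}(\mathcal P)+\int\big(S_{\tau_k}\phi-\tau_kP+\log p_k(\tau_k)\big)d\mu_A-C\\
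&\geq kt\,(P_\mu(\phi)-P)-1-C=-1-C.
\end{align*}
This proves \eqref{gibbs}.

Now sum \eqref{gibbs} over the $J$ values $k=K+l\lfloor K/J\rfloor$, $0\leq l<J$. For large $K$ the points $kt$ are at least $K/2J$ apart and lie in $[0,2Kt]$. Hence $\sum_kp_k(n)\leq C(t)e^{-n/K}$. Splitting the sum over $n$ into windows of length $K$, the supremum in the statement is at least $J/C'$, with $C'$ independent of $J$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

Let $M_0=N+\max L_i$, and let $Z$ be a large number. By Lemma \ref{window}, for large $K$ there are sets $\mathcal L_i$ of integers with $\sum_{n\in\mathcal L_i}z_n^i\geq Z$ such that:
\begin{itemize}
\item $\mathcal L_i$ lies in an interval of length less than $K$ contained in $[K,\infty)$;
\item the elements of $\mathcal L_i$ are congruent modulo $M_0$.
\end{itemize}
A \emph{segment of type $i$} is a pair $(x,n)$ with $n\in\mathcal L_i$ and $x\in E^i_n$.

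For such a segment, use b) to choose $x'\in f^{-L_i}W^s_{r/10}(x)\cap B(a_{3-i},\delta/3)$. If $K$ is large, $(x',L_i+n)$ is a $\chi/4$-string ending in $B(a_i,\delta/2)$. So every sequence of $2q$ segments of alternating types $1,2,1,\dots$ is followed by a true orbit. This orbit is $r/5$-close to each segment, and spends $L_i$ extra steps before each segment of type $i$. By Lemma \ref{str} b), its Birkhoff sum of $\phi-P$ differs from the total over the segments by at most $2qC_1$. The constant $C_1$ does not depend on $Z$ or $K$.

We claim that two different sequences with the same total length give $r/2$-separated orbits. Consider the first segments at which they differ, say of type $i$. If these have the same length $n$, the claim follows because $E_n^i$ is $r$-separated.

Otherwise their lengths satisfy $M_0\leq n'-n<K$, and they are not the last segments. Count time from their common beginning, and consider the interval $[n+L_{3-i},n')$. Its length is between $N$ and $K$. On it, one orbit follows the beginning of a segment of type $3-i$, and the other follows the end of a segment of type $i$. By a), the two averages of $v$ on this interval differ by more than $2$. So at some time the orbits are more than $r$ apart. This proves the claim.

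The total length is at most $C_2q$, for some $C_2$. Hence, for some $n\leq C_2q$, there is an $(n,r/2)$-separated set $E$ with
$$\sum_{x\in E}e^{S_n\phi(x)-nP}\geq\frac{(Ze^{-C_1})^{2q}}{C_2q}.$$
Taking $Z>e^{C_1}$ and $q\to\infty$ gives $P(f,\phi)>P$, a contradiction. \qed

\section{Center Lyapunov exponent and phase transitions}\label{s:last}

We finish by describing how the center exponent changes sign. This also shows that the bound in Theorem \ref{A} is attained.

\begin{corollary}\label{cor}
Let $f\in\mathcal R$, and let $(\phi_t)_{t\in[0,1]}$ be a path of non-frozen potentials which is continuous in some H\"older norm. The center exponents of all their ergodic equilibrium states are bounded away from zero. If both signs occur along the path, then some $\phi_t$ has exactly two ergodic equilibrium states. Such a path exists whenever $f$ has periodic points with center exponents of both signs.
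\end{corollary}

\begin{proof}
For some $n$, the path lies in $\mathcal K_n$ and satisfies $P-\beta\geq1/n$. So Theorem \ref{B} gives $|\lambda^c|\geq c$.

Let $I^\pm$ be the set of $t$ for which $\phi_t$ has an ergodic equilibrium state with exponent of sign $\pm$. These sets are closed. Indeed, a limit of equilibrium states with $\pm\lambda^c\geq c$ is an equilibrium state with $\pm\lambda^c\geq c$, and so has an ergodic component with that sign. The two sets cover $[0,1]$. If both are non-empty they intersect, and Theorem \ref{A} gives the second statement.

Let $O$ be a periodic orbit, and for $t\geq0$ let $\phi=-t\,d(\cdot,O)$. Then $\beta(f,\phi)=0$. The orbit $O$ lies in a horseshoe, on which $\phi$ has a unique equilibrium state, with full support in the horseshoe \cite{Bowen}. Hence $P(f,\phi)>0$, and $\phi$ is non-frozen. Its equilibrium states satisfy $\int d(\cdot,O)\,d\mu\leq h_{top}(f)/t$. So, for large $t$, their center exponent has the sign of that of $O$. Given two orbits with opposite signs, join the two corresponding potentials through $\phi=0$.
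\end{proof}

\end{document}
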